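\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tip}{Tip}

\title{Polytopes and tilings with finitely or infinitely many similar pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all convex bodies $K\subset\R^n$ that have a proper finite tiling with a tile similar to $K$. The fixed points of the similarities form a face of $K$, of codimension at least $3$ unless $K$ is a polytope. It follows that $K$ is a polytope whenever the ratios of the similar tiles satisfy $\sum\lambda_i^{n-3}>1$, and this is sharp. We then drop finiteness and prove that a convex body in $\R^3$ which is tiled by infinitely many similar copies of itself is a polytope. In higher dimensions we prove this for centrally symmetric bodies and for tilings with finitely many orientations.
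\end{abstract}

Let $K$ be a convex body in $\R^n$, $n\ge2$. A \emph{tiling} of a set is a family of convex bodies with disjoint interiors whose union is that set. It is \emph{proper} if it has more than one tile. We ask when tiles similar to $K$ force $K$ to be a polytope.

In the plane, Laczkovich \cite{L} gave two answers, the first of which extends an observation of Valette and Zamfirescu \cite{VZ}. The body $K$ is a polygon if one tile of a proper finite tiling of $K$ is similar to $K$. It is also a polygon if it is tiled by infinitely many similar copies of itself.

A circular cone shows that the first statement fails in $\R^3$. Call $x$ a \emph{tip} of $K$ if it is the fixed point of a similarity $f$ such that $f(K)$ is a tile of a proper finite tiling of $K$. Adiprasito \cite{A} proved that a body with $n-1$ affinely independent tips is a polytope. He deduced that two similar tiles suffice in $\R^3$, as Zamfirescu had asked, and showed that no number of similar tiles suffices for $n\geq4$. Finite tilings by affine copies were studied by Richter \cite{R} and Voynov \cite{V}; for homothetic tilings see the survey \cite{So}. We know of no extension of Laczkovich's second theorem beyond the plane.

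We first replace Adiprasito's sufficient condition by a complete description of the set $\Tip(K)$ of tips.

\begin{theorem}\label{tips}
A point $x\in K$ is a tip if and only if $K$ is the intersection of a polytope and a closed convex cone with apex $x$. If $K$ is a polytope, then $\Tip(K)=K$. Otherwise $\Tip(K)$ is a possibly empty face of $K$ of dimension at most $n-3$, and this face is a polytope.
\end{theorem}

So $K$ is a polytope \emph{if and only if} its tips do not all lie in one face of dimension at most $n-3$. This contains the theorem of \cite{A}, and it shows that one or two tips can be enough in any dimension. It also yields a criterion that needs no information on the position of the tiles.

\begin{theorem}\label{ratios}
Suppose that a proper finite tiling of $K$ contains tiles similar to $K$ with ratios $\lambda_1,\dots,\lambda_m$. If
\[\lambda_1^{n-3}+\dots+\lambda_m^{n-3}>1,\]
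then $K$ is a polytope.
\end{theorem}

For $n=2$ the condition asks for one tile, and for $n=3$ it asks for two. In the latter case only one of them has to be similar to $K$.

\begin{Cor}\label{affine}
If a finite tiling of $K\subset\R^3$ has one tile similar to $K$ and another tile affinely equivalent to $K$, then $K$ is a polytope.
\end{Cor}

Most of the paper concerns infinite tilings. No local finiteness is assumed, and the tiles may be arbitrarily small.

\begin{theorem}\label{infinite}
Suppose that $K$ or $\R^n$ has a proper tiling, finite or infinite, by similar copies of $K$. Then $K$ is a polytope in each of the following cases:
\begin{itemize}
\item[(a)] $n=3$;
\item[(b)] every tile is a positive homothetic copy of one of finitely many bodies;
\item[(c)] $K$ is centrally symmetric.
\end{itemize}
In all cases, $K$ is locally polyhedral outside a single proper face.
\end{theorem}

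We have not been able to decide whether $K$ is always a polytope when $n\ge4$.

We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. The closed tangent cone of a convex set $X$ at $x$, translated to the origin, is $TC_x(X)$. The set $X$ is \emph{locally polyhedral} at $x$ if it agrees with a polyhedron near $x$. The remaining points of $X$ form a closed set $N(X)$, and a convex body $K$ is a polytope exactly if $N(K)=\emptyset$. A closed convex set with interior points is locally polyhedral at $x$ if finitely many of its supporting hyperplanes cover its boundary near $x$.

As in \cite{A}, we start from the following remark. Let $W$ be a convex body or an open ball, covered by finitely many non-overlapping closed convex sets $P_1,\dots,P_s$ with interior points, and let $\inte P_1$ meet $W$. Choose closed half-spaces $H_j\supset P_1$ whose boundaries separate $P_1$ from $P_j$. Then
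\begin{equation}\label{cut}
P_1\cap W=W\cap H_2\cap\dots\cap H_s,
\end{equation}
since the interior points of the right side are dense in it and lie in no $P_j$ with $j\ge2$. From \cite{A} we also take the iteration of tilings, the recurrence of the orthogonal part of a similarity, and the comparison of tangent cones at a tip.

\section*{Locating the tips}

A boundary point of $K$ is \emph{regular} if $K$ has only one supporting half-space there. Let $\HH(K)$ be the set of supporting half-spaces at regular points. Regular points are dense in $\bd K$ (see \cite[Section 2.2]{S}), so $K=\bigcap\HH(K)$. Hence $K$ is a polytope if and only if $\HH(K)$ is finite.

We say that $H$ \emph{passes through} $x$ if $x\in\bd H$, and ``almost all'' means all but finitely many. Let $V$ be the set of points of $\R^n$ through which almost all $H\in\HH(K)$ pass. This is a possibly empty affine subspace.

\begin{Lemma}\label{almostinv}
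Let $f$ be an affine bijection such that $f(K)$ is a tile of a finite tiling of $K$. Then $f(\HH(K))\subset\HH(K)\cup\Phi$ for a finite set $\Phi$ of half-spaces, and $f(V)=V$.
\end{Lemma}

\begin{proof}
By \eqref{cut}, $f(K)=K\cap\bigcap\Phi$ with $\Phi$ finite. A regular point of $f(K)$ lies on $\bd K$ or on the boundary of a member of $\Phi$. In the first case it is regular for $K$, with the same half-space. In the second case its half-space is that member. This proves the inclusion. If $x\in V$, it follows that $f(H)$ passes through $x$ for almost all $H\in\HH(K)$. Thus $f^{-1}(V)\subset V$, and the two subspaces have the same dimension.
\end{proof}

\begin{Lemma}\label{equiv}
For $x\in K$ the following are equivalent: \textup{(i)} $x$ is a tip; \textup{(ii)} $x\in V$; \textup{(iii)} $K=P\cap Z$ for a polytope $P$ and a closed convex cone $Z$ with apex $x$.
\end{Lemma}

\begin{proof}
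We may assume $x=0$.

(i)$\Rightarrow$(ii). Let $f=\lambda Q$ be the similarity, with $Q$ orthogonal and $0<\lambda<1$. Let $H=\{y:\langle y,u\rangle\le\rho\}\in\HH(K)$ with $|u|=1$ and $\rho>0$. Then $f^k(H)=\{y:\langle y,Q^ku\rangle\le\lambda^k\rho\}$. If all these half-spaces supported $K$, the support function of $K$ would tend to $0$ along $Q^ku$. This is impossible, because a subsequence of $Q^ku$ tends to $u$. By Lemma \ref{almostinv}, $f^k(H)\in\Phi$ for some $k\geq1$. The boundary of $f^k(H)$ has positive distance at most $\lambda^k\diam K$ from $0$. Since $\Phi$ is finite, $k$ is bounded independently of $H$. So there are only finitely many such $H$.

(ii)$\Rightarrow$(iii). Let $Z$ be the intersection of the members of $\HH(K)$ that pass through $0$, and let $P$ be the intersection of the others with a large cube.

(iii)$\Rightarrow$(i). Write $P=H_1\cap\dots\cap H_s$ and let $0<\lambda<1$. As $\lambda P\subset P$, we have $\lambda K=\lambda P\cap Z=\lambda P\cap K$. Together with $\lambda K$, the full-dimensional sets among
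\[(K\cap\lambda H_1\cap\dots\cap\lambda H_{i-1})\setminus\inte(\lambda H_i),\qquad 1\le i\le s,\]
form a proper tiling of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tips}]
Every tip lies in $K$, so Lemma \ref{equiv} gives the first assertion and $\Tip(K)=K\cap V$. If $K$ is a polytope, then $V=\R^n$.

Suppose that $K$ is not a polytope and $V\neq\emptyset$. Since $V$ has a finite affine basis, the set $\HH_0=\{H\in\HH(K):V\subset\bd H\}$ contains almost all of $\HH(K)$. By the definition of $V$, the boundaries of the members of $\HH_0$ intersect exactly in $V$. Hence $K\cap V$ is a face of $K$. It is cut out of $V$ by the finitely many half-spaces outside $\HH_0$, so it is a polytope.

Assume that $\dim V\ge n-2$, and take three distinct members of the infinite set $\HH_0$. Their intersection is the product of an $(n-2)$-flat with a planar cone, so one of them is redundant, say $H_3\supset H_1\cap H_2$. Every point of $K\cap\bd H_3$ then lies on $\bd H_1$ or on $\bd H_2$. None of these points is regular, contrary to $H_3\in\HH(K)$. Thus $\dim V\le n-3$.
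\end{proof}

\begin{proof}[Proof of Theorem \ref{ratios} and Corollary \ref{affine}]
Suppose that $K$ is not a polytope, and let $L_i=f_i(K)$ be the similar tiles, with $f_i$ having linear part $\lambda_iQ_i$. The face $F=\Tip(K)$ is nonempty and has dimension $d\le n-3$. Lemma \ref{almostinv} gives $f_i(F)\subset K\cap V=F$.

Let $T$ be the common tangent cone of $K$ at the relative interior points of $F$. Let $y$ be a relative interior point of $f_i(F)$, and hence of $F$. Then $Q_iT=TC_y(L_i)\subset TC_y(K)=T$. The two cones have the same solid angle, so they coincide. Therefore $L_i$ is the only tile that contains $y$. In particular, the sets $f_i(F)$ have disjoint relative interiors. Comparing $d$-dimensional volumes, we get
\[\sum\lambda_i^{n-3}\le\sum\lambda_i^d\le1.\]

If $n=3$, then $V=F$ is a single point, and this point lies only in $L_1$. By Lemma \ref{almostinv} it lies in every tile affinely equivalent to $K$. So there is no second such tile.
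\end{proof}

\section*{Singular points of a tiling}

From now on $K$ satisfies the hypothesis of Theorem \ref{infinite} and is \emph{not} a polytope.

We may assume that the tiles cover an open set $U_0$ which contains one of them. This is clear for a tiling of $\R^n$. In a tiling of $K$ the ratios are bounded away from $1$, by volume. We iterate the tiling, that is, we replace each tile by a similar image of the whole tiling. After finitely many steps some tile lies in $U_0=\inte K$. Condition (b) survives these steps.

Choose $\kappa>0$ such that $K$ contains a ball of radius $\kappa\diam K$. Call a closed convex set $X$ with interior points \emph{fat} if $X\cap B_r(x)$ contains an open ball of radius $\kappa r$ whenever $x\in X$ and $0<r\le\diam X$. Similar copies of $K$ are fat. With $C=(2/\kappa)^n$, comparing volumes gives the \emph{packing bound}:
\begin{quote}
At most $C$ non-overlapping fat sets of diameter at least $r$ meet a given ball of radius $r$.
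\end{quote}
In particular, at most $C$ of a family of non-overlapping fat sets contain a given point, and at most $C$ are unbounded.

Let $S$ be the set of \emph{singular} points of $U_0$, those whose neighbourhoods all meet infinitely many tiles. For earlier work on such points, see \cite{KT,Ni}. The set $S$ is closed in $U_0$. By \eqref{cut}, it contains $N(L)$ for every tile $L\subset U_0$, so it is nonempty. By the packing bound, every neighbourhood of a point $p\in S$ contains infinitely many tiles. At most $C$ of them contain $p$, so $p$ is not isolated in $S$.

\begin{Lemma}\label{baire}
The set $N(K)$ lies in a proper face of $K$, and infinitely many facets of $K$ meet every neighbourhood of a point of $N(K)$. There are an open ball $U\subset U_0$, a tile $P$ and a supporting hyperplane $\Pi_0$ of $P$ with $\emptyset\ne S\cap U\subset P\cap\Pi_0$.
\end{Lemma}

\begin{proof}
There are countably many tiles, and they cover $S$. Baire's theorem gives $U$ and $P$ with $\emptyset\neq S\cap U\subset P$. For a tile $L\subset U$ other than $P$ we have $N(L)\subset L\cap P$, and this set lies in a supporting hyperplane of $L$. So $N(K)$ lies in a proper face.

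Every point of $\bd K\setminus N(K)$ lies in a facet, and a compact set disjoint from $N(K)$ meets only finitely many facets. Thus countably many supporting hyperplanes cover $\bd K$. If only finitely many facets met some neighbourhood of a point, finitely many hyperplanes would suffice there, and the point would not be in $N(K)$. Finally, $S\cap U\subset\bd P$, so a second application of Baire's theorem gives $\Pi_0$ after we shrink $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}, except for \textup{(a)}]
The last assertion is part of Lemma \ref{baire}. If $K$ is centrally symmetric, then so is the nonempty set $N(K)$. A face containing $N(K)$ then contains the centre of $K$ and is not proper. This proves (c).

For (b), let $\Pi_0=\{z=0\}$ with $z$ linear, and fix $p\in S\cap U$. Let $K_1,\dots,K_m$ be bodies of diameter $1$ representing those homothety classes which have tiles inside every neighbourhood of $p$. We may take $U=B_{3\rho}(p)$ so small that it contains no tile of another class. Translate the $K_i$ so that $N(K_i)\subset\Pi_0$. Then every tile inside $U$ has the form $\lambda K_i+v$ with $v\in\Pi_0$.

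For a facet $F$ of one of the $K_i$, let $\omega(F)$ be the maximum of $|z|$ over all facets of $K_1,\dots,K_m$ parallel to $F$. There are infinitely many facet directions. So one of the bodies, say $K_1$, has infinitely many facets $F$ with $\max_F|z|=\omega(F)>0$.

Take a tile $L=\lambda K_1+v\subset B_\rho(p)$, one of these facets $F$, and a point $x\in\lambda F+v$ with $|z(x)|=\lambda\omega(F)$. This point is not singular. Hence some other tile $L'\ni x$ meets $\lambda F+v$ in a set of dimension $n-1$. Then $L'$ has a facet through $x$ parallel to $F$, and $L'$ determines $F$. If $L'\subset U$, then $\lambda\omega(F)=|z(x)|\le\omega(F)\diam L'$. Otherwise $\diam L'\ge2\rho\geq\lambda$. So infinitely many tiles of diameter at least $\lambda$ meet $L$, contrary to the packing bound.
\end{proof}

\section*{Blowing up a tiling}

Now let $n=3$. We will magnify the tiling repeatedly, so that more and more tiles become unbounded, until the packing bound is violated.

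Let $A$ be a line or a plane through $0$. Let $D$ be $\R^3\setminus A$ in the first case, and an open half-space bounded by $A$ in the second. Put $h(x)=\dist(x,A)$. A \emph{model} is a family $\MM$ of non-overlapping fat sets in $\overline D$ which covers $D$, and in which every bounded member $L$ is similar to $K$ and satisfies $N(L)\subset A$. The unbounded members are called \emph{giants}.

A member containing $x$ has diameter at least $h(x)$. So a model is locally finite in $D$, and by \eqref{cut} all its members are locally polyhedral there.

Let $a_k\in A$, $s_k\to0$ and $\varphi_k(x)=(x-a_k)/s_k$. For each $j$, boundedly many members of $\varphi_k(\MM)$ meet $B_j$ and have diameter at least $1/j$. By Blaschke's selection theorem and a diagonal argument, we can pass to a subsequence along which all of these converge, locally in the Hausdorff metric, for every $j$. The limits are fat, and any two are equal or non-overlapping. A bounded limit $L$ is similar to $K$, with $N(L)\subset A$. The limits cover $D$, again because a member containing $x$ has diameter at least $h(x)$. So they form a model, which we call a \emph{blow-up} of $\MM$. From here on we pass to subsequences without comment.

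\begin{Lemma}\label{start}
There is a model with a bounded member $L$ such that $0\in N(L)$.
\end{Lemma}

\begin{proof}
Put $R=P\cap\Pi_0$, in the notation of Lemma \ref{baire}. We choose $p\in S\cap U$ as follows.
\begin{itemize}
\item If $\dim R=2$ and $S\cap U$ meets the relative interior of $R$, take $p$ there. Near $p$, the tile $P$ agrees with a half-space.
\item If $\dim R=2$ and $S\cap U$ lies on the boundary curve of $R$, take a point $p$ where this curve has a unique tangent. This is possible because $S\cap U$, having no isolated points, is uncountable.
\item If $\dim R\le1$, take any $p$.
\end{itemize}
Take tiles $L_k$ shrinking to $p$, points $a_k\in N(L_k)$, and $s_k=\diam L_k$. Form the limits of the tiles under $\varphi_k$ as above. The sets $\varphi_k(S\cap U)$ accumulate only on a plane $A$ in the first case, and only on a line $A$ in the other two. Every tile $L\subset U$ has $N(L)\subset S\cap U$, and every other tile that comes near $p$ has diameter bounded from below. So the preceding argument applies, and the limits form a model. In the first case we discard the limit of $P$, which is a half-space. The limit of $\varphi_k(L_k)$ is the required member.
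\end{proof}

Number the facets of $K$, and transfer this numbering to each bounded member $L$ by a similarity. The \emph{depth} of $L$ at $x\in L\cap D$ is the largest number of a facet containing $x$, or $0$ if there is none. Tangent cones at points of bounded depth fall into finitely many congruence classes. On the other hand,
\begin{equation}\label{deep}
\text{if the depth of $L_k$ at $x_k$ tends to $\infty$, then }\ h(x_k)\le\dist(x_k,N(L_k))=o(\diam L_k).
\end{equation}

We also need to record which giants we are keeping track of. Let $\ell\subset A$ be a line through $0$, and let $\GG$ be a set of giants, each containing a neighbourhood of $0$ in $\ell$. For $M>1$ put
\[\Omega_M=\{x\in D:\dist(x,\ell)<Mh(x)\}\quad\text{if }\GG\ne\emptyset,\qquad \Omega_M=D\quad\text{if }\GG=\emptyset.\]
A \emph{marking} of a model consists of $\ell$, $\GG$ and a bounded member $L$ with $0\in N(L)$, subject to the following condition.
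\begin{itemize}
\item[$(*)$] There is an $M$ such that, for every $r>0$, infinitely many facets of $L$ meet $\Omega_M\cap B_r$.
\end{itemize}
If $\GG=\emptyset$ or $A$ is a line, then $\Omega_M=D$, and $(*)$ holds by Lemma \ref{baire}. In particular, marked models exist. A marking is \emph{tidy} if all members of $\GG$ are polyhedra.

\section*{Finding a deep neighbour}

We count edges and vertices with signs, in the manner of Hadwiger's flag invariants \cite{H}. A related statement on vertices of locally finite tilings is proved in \cite{FG}.

Let $x\in D$ lie on a line $E$ in a plane $\Pi$. Choose a positively oriented orthonormal basis with $e_1$ parallel to $E$ and $e_2$ parallel to $\Pi$. For a member $X$ of a model put
\[w_X^\pm(x,E,\Pi)=\lim_{t\downarrow0}\sum_{\sigma,\tau\in\{1,-1\}}\sigma\tau\,\mathbf 1_X(x\pm te_1+\sigma t^2e_2+\tau t^3e_3),\qquad c_X=w^+_X-w^-_X .\]
Then $w_X^\pm\ne0$ exactly if $X$ has an edge containing the points $x\pm te_1$ for small $t>0$, and a facet in $\Pi$ along this edge. Likewise, $c_X\neq0$ exactly if $x$ is a vertex of $X$, the line $E$ contains an edge at $x$, and $\Pi$ contains a facet along this edge. In that case we call $(E,\Pi)$ a \emph{flag} of $X$ at $x$.

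For a family $\CC$ of members, $w^\pm_\CC$ and $c_\CC$ denote the sums over $X\in\CC$. For small $t$, each of the test points lies in exactly one member, so
\begin{equation}\label{total}
w^\pm_\MM=c_\MM=0.
\end{equation}
The two sides of a planar angle contribute opposite signs. So, keeping $e_1$ fixed in the first two sums and $e_3$ fixed in the third, we have
\begin{equation}\label{sums}
\sum_{\Pi\supset E}w^\pm_X(x,E,\Pi)=0,\qquad\sum_{\Pi\supset E}c_X(x,E,\Pi)=0,\qquad\sum_{x\in E\subset\Pi}c_X(x,E,\Pi)=0.
\end{equation}

\begin{Lemma}\label{angles}
For every $m$ there is a $\delta>0$ with the following property. Let $\CC\subset\MM$ and $x\in D$. Suppose that every member outside $\CC$ which contains $x$ is bounded and has depth at most $m$ at $x$.
\begin{itemize}
\item[(i)] If $c_\CC(x,E,\Pi)\ne0$, then three facets of members of $\CC$ contain $x$ and have unit normals with $|\det(u_1,u_2,u_3)|\ge\delta$.
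\item[(ii)] If $w^+_\CC(x,E,\Pi)\ne0$, then two facets of members of $\CC$ contain $x$, lie in planes through $E$, and have unit normals with $|u\times u'|\ge\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Join two members outside $\CC$ if they share a flag at $x$. By \eqref{total}, some member outside $\CC$ has the flag $(E,\Pi)$. Let $\KK$ be its connected component. On the flags of members of $\KK$ we have $c_\KK=-c_\CC$, and on all other flags $c_\KK=0$.

By \eqref{sums}, $c_\KK$ is also nonzero on flags $(E,\Pi')$, $(E',\Pi)$ and $(E',\Pi'')$ with $E'\neq E$ and $\Pi',\Pi''\ne\Pi$. The planes $\Pi,\Pi',\Pi''$ have only $x$ in common. Each of them carries a facet at $x$ of a member of $\KK$, and also one of a member of $\CC$.

Now $\KK$ has at most $C$ members, and their tangent cones lie in finitely many congruence classes. A cone of a given class with a prescribed flag has finitely many possible positions. Hence, up to isometry, there are finitely many possibilities for the family of these cones. The nonzero determinant therefore takes finitely many values.

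(ii) Argue in the same way with $w^+$, joining two members if $w^+(x,E,\cdot)$ is nonzero for both on the same plane. By \eqref{sums}, we obtain two distinct planes through $E$ that carry facets at $x$ of members of $\CC$. Their angle is a signed sum of at most $C$ dihedral angles from a finite set, modulo $\pi$.
\end{proof}

If $u$ and $u'$ are outer unit normals of a convex set at $x$ and $x'$, then $\langle x'-x,u\rangle\le0\le\langle x'-x,u'\rangle$. Hence
\begin{equation}\label{mono}
|\langle x'-x,u\rangle|\le|u-u'|\,|x'-x|.
\end{equation}

\begin{Prop}\label{partner}
In a marked model, let $\CC$ be the set of members containing $0$. There are a number $M'$, a member $X^*\in\CC$, points $x_k\in X^*\cap\Omega_{M'}$ tending to $0$, and bounded members $L_k\notin\CC$ containing $x_k$ whose depths at $x_k$ tend to infinity. If the marking is tidy, we can take $X^*\notin\GG$.
\end{Prop}

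\begin{proof}
By $(*)$, there are points $y_k\to0$ in $\Omega_M$ that are relative interior points of facets of $L$ lying in distinct planes $\Pi_k$. After omitting finitely many $k$, no two members of $\CC$ have overlapping facets in $\Pi_k$. In the tidy case we may also assume that $\Pi_k$ carries no facet of a member of $\GG$. Let $Z_k$ be the union of the facets of members of $\CC$ that lie in $\Pi_k$. A point of $D$ lies in only finitely many $Z_k$.

We first find $r>0$, a number $M'$, linear functions $\psi_k$ and open convex sets $W_k$ with $y_k\in W_k\subset\Omega_{M'}$, such that the following holds.
\begin{itemize}
\item[(P)] A segment in $Z_k\cap B_r$ which starts in $W_k$, and along which $\psi_k$ does not decrease, stays in $W_k$.
\end{itemize}
If $\Omega_M=D$, let $W_k=\{\psi_k>0\}$ be a half-space that contains $y_k$ and has $A$ in its boundary.

Otherwise $A$ is a plane and $\GG\ne\emptyset$. Let $z$ be the linear function that equals $h$ on $D$. Take $G\in\GG$ and a linear function $\eta$ of norm $1$ that vanishes on $\ell$ and at an interior point of $G$. For small $r$, the set $\{\eta=0\}\cap D\cap B_r$ lies in $\inte G$, so it misses every $Z_k$. We may assume $\eta(y_k)>0$. Put $\psi_k=Mz-\eta$ and $W_k=\{0<\eta<Mz\}$. Then $y_k\in W_k$ and (P) holds. Also $W_k\subset\Omega_{M'}$ for some $M'$, because $\eta$ and $z$ are independent and vanish on $\ell$.

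Suppose that the proposition is false. After decreasing $r$, there is then an $m$ such that the hypothesis of Lemma \ref{angles} holds at all points of all the sets $Z_k\cap W_k\cap B_r$. We derive a contradiction in three steps.

\emph{Step 1: vertices.} The function $c_\CC$ is nonzero at only finitely many of these points. Otherwise, by Lemma \ref{angles}(i) and compactness, two distinct points $x,x'$ would have triples of normals that belong to the same members of $\CC$ and are arbitrarily close to each other. By \eqref{mono}, the direction of $x'-x$ would be almost orthogonal to three unit vectors with $|\det|\ge\delta$, which is impossible. Omitting finitely many $k$, we therefore have $c_\CC(x,E,\Pi_k)=0$ for all $x\in\Pi_k\cap W_k\cap B_r$ and all $E$.

\emph{Step 2: long edges.} Let $j_k$ be the function on $\Pi_k$ that is $1$ or $-1$ on each facet in $Z_k$, according to the side on which its member lies, and $0$ elsewhere. Up to sign, $w^+_\CC(\cdot,E,\Pi_k)$ is the jump of $j_k$ across $E$.

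Suppose that all these jumps vanish in the convex set $\Pi_k\cap W_k\cap B_{r/2}$. Then $j_k$ is almost everywhere constant on this set, and nonzero near $y_k$, so the set lies in $Z_k$. By (P), $Z_k$ then contains all $x\in\Pi_k\cap B_{r/2}$ with $\psi_k(x)\ge\psi_k(y_k)$. These include a half-disc of radius $r/4$ when $k$ is large. The members of $\CC$ have finite surface area in $B_r$, so this happens for only finitely many $k$.

For all other $k$, there is a line $E_k\subset\Pi_k$ such that $w^+_\CC(x,E_k,\Pi_k)\ne0$ at some $x\in W_k\cap B_{r/2}$. Follow $E_k$ from $x$ in a direction in which $\psi_k$ does not decrease. By Step 1, $w^+_\CC$ is constant as long as we remain in $W_k\cap B_r$, so we remain in $Z_k$. By (P), we cannot leave $W_k$ before we leave $B_r$. Thus $w^+_\CC\ne0$ on a segment in $Z_k\cap W_k\cap B_r$ of length at least $r/2$.

\emph{Step 3: the long edges meet.} The endpoints of the sets $X\cap E_k$, $X\in\CC$, cut this segment into at most $2C+1$ pieces. Let $J_k$ be a longest piece, and apply Lemma \ref{angles}(ii) at its midpoint. We find that $J_k$ lies in facets of members $X,X'\in\CC$ with outer unit normals satisfying $|u_k\times u_k'|\ge\delta$.

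We may assume that $X$ and $X'$ are fixed, that $u_k\to u$ and $u_k'\to u'$, and that $J_k$ tends to a segment $J$ of positive length. This segment is orthogonal to $u$ and $u'$. For large $k$, the perpendicular bisector plane of $J$ meets $J_k$ in a point $p_k$. The vector $p_l-p_k$ lies in the span of $u$ and $u'$. By \eqref{mono}, its inner products with $u$ and $u'$ are $o(1)\,|p_l-p_k|$ as $k,l\to\infty$. So $p_k=p_l$ for all large $k$ and $l$. This point of $D$ lies in infinitely many $Z_k$, a contradiction.
\end{proof}

\section*{End of the proof in dimension three}

Define the \emph{rank} of a marked model to be the triple $(|\GG|,\theta,b)$. Here $\theta=1$ if the marking is tidy, $\theta=0$ if it is not, and $b$ is the number of giants containing $0$. We order ranks lexicographically. By the packing bound there are only finitely many ranks. Since marked models exist, the next proposition is the contradiction that proves Theorem \ref{infinite}(a).

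\begin{Prop}
Every marked model has a blow-up with a marking of higher rank.
\end{Prop}

\begin{proof}
Take $X^*$, $x_k$ and $L_k$ from Proposition \ref{partner}, and put $s_k=\diam L_k$. No $L_k$ contains $0$, so no member occurs infinitely often among them, and the packing bound gives $s_k\to0$. Let $a_k$ be the point of $A$ nearest to $x_k$, and blow up with $\varphi_k(x)=(x-a_k)/s_k$. By \eqref{deep}, $\varphi_k(x_k)\to0$, and $\varphi_k(L_k)$ tends to a bounded member $L'$ with $0\in N(L')$. This will be the new marked member.

If $\GG\ne\emptyset$, then $\dist(x_k,\ell)<M'h(x_k)=o(s_k)$. Each $G\in\GG$ contains a neighbourhood of $0$ in $\ell$, so $\varphi_k(G)\to TC_0(G)$. This giant is the product of $\ell$ with a planar cone, and hence a polyhedron. We distinguish two cases.

\emph{Case 1: $|x_k|=o(s_k)$.} Every member of $\CC$, including $L$, becomes a giant containing $0$. Let $\GG'$ consist of the limits of the members of $\GG$. Then $|\GG'|=|\GG|$, the new marking is tidy, and $b$ has increased.

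\emph{Case 2: $|x_k|\ge\gamma s_k$ for some $\gamma>0$.} Let $x_k/|x_k|\to e$. Then $e\in A$. If $\GG\ne\emptyset$, then $e\in\ell$; if $\GG=\emptyset$, we redefine $\ell$ as $\R e$. Since $X^*$ contains $0$ and $x_k$, its limit contains the segment $[-\gamma e,0]$. Since $X^*$ contains $x_k$ and any fixed $x_l$, its limit also contains the ray from $0$ through $x_l$. Letting $l\to\infty$, we see that it contains the ray through $e$. So it contains a neighbourhood of $0$ in $\ell$. Let $\GG'$ consist of the limits of the members of $\GG\cup\{X^*\}$. If $X^*\notin\GG$, then $|\GG'|>|\GG|$. If $X^*\in\GG$, then the old marking was not tidy and the new one is.

In both cases the rank increases. It remains to verify $(*)$ for $L'$. We may assume that $\GG'\ne\emptyset$ and that $A$ is a plane. Let $z$ be the linear function that equals $h$ on $D$. From now on $\Omega_M$ denotes the open wedge $\{\dist(\cdot,\ell)<Mz\}$.

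Choose similarities $f_k$ from $L'$ onto $\varphi_k(L_k)$ that tend to the identity, and put
\[v_k=f_k^{-1}(\varphi_k(x_k)),\qquad z_k=z\circ f_k.\]
The points $v_k$ tend to $0$, lie outside $N(L')$, and lie on distinct facets of $L'$. We have $z_k\to z$, and $z_k(0)=0$ because $f_k(0)\in N(\varphi_k(L_k))\subset A$. Let $v_k/|v_k|\to v$. If $z(v)>0$, then $v_k\in\Omega_M$ for some $M$ and all large $k$, and $(*)$ holds. So assume $z(v)=0$. Then $z_k(v_k)=o(|v_k|)$.

Let $Y$ be a member of $\GG$, or $Y=X^*$ if $\GG=\emptyset$. Its limit belongs to $\GG'$. For $X\in\{Y,X^*\}$ we have $\dist(x_k,X)\le M'h(x_k)$. Take the signed distance to a plane separating $\varphi_k(L_k)$ from $\varphi_k(X)$, and compose it with $f_k$. This gives affine functions $\eta_k^X$ with
\[\eta^X_k\ge0\ \text{ on }L',\qquad \eta_k^X(v_k)\le M'z_k(v_k)=o(|v_k|).\]
They tend to a nonzero linear function $\eta^X$ that is nonnegative on $L'$ and nonpositive on the limit of $X$. Both these sets have interior points in $D$, so $\eta^X$ is not a multiple of $z$.

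From $\eta_k^X(v_k)-\eta_k^X(0)\le o(|v_k|)$ we get $\eta^X(v)\le0$, and from $v_k\in L'$ we get $\eta^X(v)\ge0$. Thus $\eta^X(v)=0$. Now $\eta^Y$ is nonpositive on a neighbourhood of $0$ in $\ell$, so it vanishes on $\ell$. Hence the planes $\{\eta^Y=0\}$ and $A$ meet exactly in $\ell$, and $v\in\ell$. Consequently $\eta^{X^*}$ vanishes on $\ell$ as well.

Suppose first that $L'$ contains a segment $[0,\varepsilon v]$ with $\varepsilon>0$. Write $v_k=q_k+n_k$ with $q_k\in\ell$ and $n_k\perp\ell$. For large $k$, the point $q_k$ is in the relative interior of this segment. If $n_k=0$ for infinitely many $k$, then infinitely many facets contain the whole segment, contrary to $v_k\notin N(L')$. So we may assume $n_k/|n_k|\to\nu$. Since $x_k\in X^*\cap L_k$, we have
\[\eta_k^{X^*}(v_k)=0\le\eta_k^{X^*}(q_k),\]
which gives $\eta^{X^*}(\nu)\le0$. On the other hand, $\eta^{X^*}(n_k)=\eta^{X^*}(v_k)\ge0$ and $z(n_k)=z(v_k)\ge0$. Thus $\eta^{X^*}(\nu)=0$ and $z(\nu)\ge0$. As $\nu\notin\ell$, this forces $z(\nu)>0$. So $v_k\in\Omega_M$ for some $M$ and all large $k$, and $(*)$ holds.

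Suppose finally that $L'$ contains no such segment. Choose $M$ so that $\Omega_M$ contains an interior point $q$ of $L'$. If only finitely many facets of $L'$ met $\Omega_M\cap B_r$ for some $r$, then $L'\cap\overline{\Omega_M}$ would agree near $0$ with a polyhedral cone. Since $v\in TC_0(L')\cap\ell$, the vector $v+\varepsilon q$ lies in $\inte TC_0(L')$ and in $\Omega_M$ for every $\varepsilon>0$. So it belongs to that cone, and then so does $v$. But this means that $L'$ contains a segment in direction $v$, which we excluded. Hence $(*)$ holds in this case too.
\end{proof}

\subsection*{Sharpness, and what remains open}

Let $R\subset\R^d$ be a $d$-dimensional polytope with $d\le n-3$. Let $Z\subset\R^{n-d}$ be a bounded cone over an $(n-d-1)$-dimensional ball, with apex $0$. The body $K=R\times Z$ is not a polytope, its subspace $V$ is $\R^d\times\{0\}$, and $\Tip(K)=R\times\{0\}$. So every polytope allowed by Theorem \ref{tips} occurs as a set of tips.

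Now take $R=[0,1]^{n-3}$ and an integer $k\ge2$, and cut $R$ into $k^{n-3}$ congruent cubes $R_i$. The bodies $R_i\times\frac1kZ$ are homothetic to $K$ with ratio $1/k$. The rest of $K$ is the product of $R$ with a frustum, which is convex. Here $\sum\lambda_i^{n-3}=1$, while $\sum\lambda_i^s\to\infty$ as $k\to\infty$ for every $s<n-3$. Hence neither the constant nor the exponent in Theorem \ref{ratios} can be lowered.

Theorems \ref{tips} and \ref{ratios} need finiteness. If $L$ is any similar copy of $K$ in $\inte K$, we can tile $\R^n\setminus L$ by dyadic cubes and intersect these with $K$. Theorem \ref{infinite} needs the tiles to cover every point: by Vitali's covering theorem, small homothetic copies fill any convex body up to a null set.

For $n\ge4$ we do not know whether Theorem \ref{infinite} holds without (b) or (c). A counterexample would have countably many facets, accumulating only at one proper face, and its tiling would use infinitely many orientations. Our proof that $v\in\ell$ rests on the fact that two planes in $\R^3$ meet in a line. In higher dimensions, the facets of the new tile might accumulate along a direction transversal to $\ell$, and the giants could then be lost in the next blow-up.

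\end{document}
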